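\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Prime power covering subgroups of unbounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

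\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a normal subgroup of index $n$ in a finite group $A$, and let $U\leqslant G$ contain an $A$-conjugate of each element of $G$ of prime power order. Giudici, Morgan and Praeger conjectured that $|G:U|$ is bounded in terms of $n$, and proved this when $U$ is maximal in $G$. We show that the conjecture is false. The index is unbounded, even among soluble groups, for $n=21$, for $n=24$, and for every $n$ with at least eight prime factors. For each fixed $t$ and almost all $n$, it remains unbounded if $U$ is required to meet every $A$-class of elements of $G$ whose order involves at most $t$ primes. When $U$ is maximal we improve the known bound to $c^n$, and we also obtain a bound without assuming that $G$ is normal.

\medskip
\noindent{\bf Keywords:} covering subgroups, prime-power-covering, derangements, relative Brauer groups\\
\noindent{\bf 2020 Mathematics Subject Classification:} 20B05, 20D10, 20B15
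\end{abstract}

\section{Introduction}\label{s:intro}

The conjugates of a proper subgroup of a finite group never exhaust the group. This is a theorem of Jordan \cite{Jordan}. Fein, Kantor and Schacher \cite{FKS} used the Classification of the Finite Simple Groups to show that some element of prime power order is always missed, and deduced that proper finite extensions of global fields have infinite relative Brauer groups. Both statements fail if conjugation is allowed to take place in a larger group, and one may ask how badly they fail.

For Jordan's theorem this question comes from the study of Kronecker classes of number fields, and the expected answer is as follows; see \cite[Problem 11.71]{Kourovka} and \cite{kron}.

\begin{conjecture}[Neumann--Praeger]\label{c:NP}
If $U\leqslant G\trianglelefteq A$ are finite groups and $G=\bigcup_{a\in A}U^a$, then $|G:U|$ is bounded by a function of $|A:G|$.
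\end{conjecture}

This is known to hold if $U$ is maximal in $G$ \cite{kron}, if $G$ is innately transitive on the cosets of $U$ \cite{FPS}, if $G$ has bounded $A$-chief length \cite{FHS}, or if $|A:G|\leqslant3$ \cite{Saxl,CGS}. Anzanello and Spiga \cite{AS} showed that it is equivalent to a conjecture on cliques in derangement graphs. A recent account is given in \cite{Harper}.

Giudici, Morgan and Praeger \cite{GMP} studied the corresponding question for the theorem of Fein, Kantor and Schacher. For $U\leqslant A$, let $P_A(U)$ be the set of elements of $A$ of prime power order that have an $A$-conjugate in $U$. If $U\leqslant G\trianglelefteq A$ and $P_A(U)=P_A(G)$, then $U$ is called an \emph{$A$-prime-power-covering subgroup} of $G$. The next statement is \cite[Conjecture 1.3]{GMP}, and is close to a conjecture of Praeger from 1994 \cite[Conjecture $4.3'$]{kron}.

\begin{conjecture}[Giudici--Morgan--Praeger]\label{c:GMP}
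If $U\leqslant G\trianglelefteq A$ are finite groups and $P_A(U)=P_A(G)$, then $|G:U|$ is bounded by a function of $n=|A:G|$.
\end{conjecture}

By \cite[Theorem 1.4]{GMP}, this is equivalent to the version \cite[Conjecture 1.2]{GMP} for arbitrary pairs of subgroups. The main theorem of \cite{GMP} proves Conjecture~\ref{c:GMP} when $U$ is maximal in $G$. The bound obtained is $h(n+1)^n$, where $h$ is an increasing function arising from a bound on the orders of simple groups \cite{GMP24}.

Our first result shows that both versions of the conjecture are false. We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

\begin{theorem}\label{t:false}
Suppose that $n$ is divisible by $21$ or by $24$, or that $\Omega(n)\geqslant8$. Then there are finite soluble groups $U\leqslant G\trianglelefteq A$ with $|A:G|=n$ and $P_A(U)=P_A(G)$, and with $|G:U|$ arbitrarily large. For $n=24$ we may take $A$ to be a $\{2,3,5\}$-group and $A/G$ to be cyclic.
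\end{theorem}

One might hope to repair the conjecture by allowing elements whose orders involve a few primes. Call an element \emph{$t$-primary} if its order is divisible by at most $t$ distinct primes. Our second result shows that no fixed value of $t$ is enough.

\begin{theorem}\label{t:tprimes}
There is an absolute constant $c$ with the following property. Let $t$ and $n$ be positive integers with $\Omega(n)\geqslant ct^{11}$. Then there are finite soluble groups $U\leqslant G\trianglelefteq A$, with $A/G$ abelian of order $n$ and with $|G:U|$ arbitrarily large, such that every $t$-primary element of $G$ is $A$-conjugate to an element of $U$.
\end{theorem}

For fixed $t$, the integers $n$ in Theorem~\ref{t:tprimes} have natural density one. Thus any proof of Conjecture~\ref{c:NP} must use elements whose orders have arbitrarily many prime divisors. Theorem~\ref{t:false} also has an arithmetic consequence. Here $\Br(L/k)$ is the group of Brauer classes over $k$ that are split by $L$.

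\begin{corollary}\label{c:brauer}
For every number field $k$ there are finite extensions $k\subset K\subset L$, with $K/k$ cyclic of degree $24$ and $[L:K]$ arbitrarily large, such that $\Br(K/k)$ has finite index in $\Br(L/k)$.
\end{corollary}

Finally we return to maximal subgroups, where we strengthen the main theorem of \cite{GMP} in both its hypothesis and its bound.

\begin{theorem}\label{t:max}
There is an absolute constant $c$ with the following property. Let $G$ be a subgroup of index $n$ in a finite group $A$, and let $U$ be a maximal subgroup of $G$ with $P_A(U)=P_A(G)$. Then $|G:U|\leqslant\max\{c^n,(n-1)!\}$. If $G$ is normal in $A$, then $|G:U|\leqslant c^n$.
\end{theorem}

The bound $c^n$ also applies to the innately transitive case \cite[Theorem 2.5]{GMP}, since $U$ is maximal in that case by \cite[Remark 2.6]{GMP}.

Theorems~\ref{t:false} and~\ref{t:tprimes} and Corollary~\ref{c:brauer} are proved in Section~\ref{s:unbounded}, without using the Classification. The proofs iterate the wreath product construction of Section~\ref{s:wreath}. Its input is a module that is covered by the translates of a subgroup, and the modules we need are given in Section~\ref{s:examples}. The main point is that an element of prime power order lies in a single primary component of a module, so one group can serve several primes at once. Theorem~\ref{t:max} is proved in Section~\ref{s:max}.

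Coverings of vector spaces by translates of a subspace were studied by Cameron, Ellis and Raynaud \cite{CER}, in connection with Isbell's conjecture. The closest earlier negative result that we know is due to Crestani and Spiga \cite{CS}. They constructed permutation $p$-groups without derangements that have boundedly many orbits, all arbitrarily long. There the orbits need not be permuted transitively by an overgroup, as they must be here.

\begin{remark}\label{r:open}
We do not settle Conjecture~\ref{c:NP}, and Remark~\ref{r:NP} explains why our construction cannot disprove it. Nor do we determine the least $n$ for which the index in Conjecture~\ref{c:GMP} is unbounded. By Theorem~\ref{t:false} and Remark~\ref{r:max}, it lies between $3$ and $21$.
\end{remark}

\section{Preliminaries}\label{s:prelim}

All groups are finite, except for Brauer groups, and $C_m$ is the cyclic group of order $m$. We write $X\gg Y$ if $X\geqslant\varepsilon Y$ for an absolute constant $\varepsilon>0$.

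\subsection{Simple groups}

This subsection is needed only for Theorem~\ref{t:max}. The first result is due to Guralnick, extending work of Saxl \cite{Saxl}, and the second is due to Scott.

\begin{theorem}[{\cite[Theorem 2.1]{G90}}]\label{t:GS}
A proper subgroup of a nonabelian simple group $T$ is disjoint from some $\Aut(T)$-class of elements of $T$ of prime power order.
\end{theorem}

\begin{lemma}[{\cite[p.~328]{Scott}}]\label{l:scott}
Let $T$ be a nonabelian simple group. A subgroup of $T^k$ that projects onto every factor is a direct product of full diagonal subgroups, and so is isomorphic to $T^j$ for some $j\leqslant k$.
\end{lemma}

As in \cite[Section 4]{GMP}, let $m_0(T)$ be the maximum, over all primes $p$, of the number of conjugacy classes of $p$-elements of $T$, the identity class included. We count $T$-classes, whereas \cite{GMP24} counts $\Aut(T)$-classes. This allows a short proof of an explicit bound.

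\begin{lemma}\label{l:classes}
If $T$ is a nonabelian simple group, then $m_0(T)\gg\log|T|$.
\end{lemma}

\begin{proof}
Put $m=m_0(T)\geqslant2$. We may ignore finitely many groups, so by the Classification $T$ is alternating or of Lie type. If $T=\Alt(d)$, consider the products of $i$ cycles of length $3$ and $j$ cycles of length $9$, all disjoint, with $0\leqslant i,j\leqslant d/12$. They give $m\gg d^2\geqslant\log|T|$.

Now let $T$ be of Lie type over $\F_q$. Let $s$ be the largest prime power dividing $(q-1)/(2,q-1)$, with $s=1$ if $q\leqslant3$. Then $(q-1)/(2,q-1)$ divides $\lcm(1,\dots,s)$, so $s\gg\log q$ by Chebyshev's estimate.

Suppose first that $T$ is not a classical group of dimension at least $100$. Then $\log q\gg\log|T|$, and $T$ has a faithful representation of bounded degree $d$ in its defining characteristic. Also $T$ has an element $g$ of order $s$, since $T$ contains $\SL_2(q)$ or $\PSL_2(q)$, or is a Suzuki group and contains $C_{q-1}$. Every $s$th root of unity is an eigenvalue of a power of $g$, so these powers lie in at least $s/d$ classes. Hence $m\gg\log|T|$.

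Finally, let $T$ be the quotient by scalars of a quasisimple classical group $\widehat T$ of dimension $d\geqslant100$, and put $k=\lfloor d/5\rfloor$. Then $\widehat T$ has a subgroup $\SL_k(q)$ that acts on the natural module as the sum of its own natural module, possibly the dual of that module, and trivial modules. The elements of this subgroup have fixed spaces of dimension greater than $d/2$. So if two of them have conjugate images in $T$, then they are conjugate in $\widehat T$. The unipotent elements of $\SL_k(q)$ therefore show that $m$ is at least the number of partitions of $k$, whence $m\gg d^4$. The elements $\mathrm{diag}(\alpha,\alpha^{-1},\beta,\beta^{-1},1,\dots,1)$ with $\alpha^s=\beta^s=1$ show that $m\gg s^2\gg(\log q)^2$. Taking the geometric mean gives $m\gg d^2\log q\gg\log|T|$.
\end{proof}

\subsection{Shifted primes}

This subsection is needed only for Theorem~\ref{t:tprimes}, apart from the notation \eqref{e:r}. We use the following case of a theorem of Baker and Harman; see also \cite[Theorem 1.1]{Lichtman}.

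\begin{theorem}[{\cite[Theorem 1]{BH}}]\label{t:BH}
There is a constant $b$ such that, for all large $x$, there are at least $x/(\log x)^b$ primes $p\leqslant x$ for which $p+1$ has no prime factor exceeding $x^{0.3}$.
\end{theorem}

Write $m_2$ for the largest power of $2$ dividing $m$. For an odd prime $p$, put
\begin{equation}\label{e:r}
r(p)=(p+1)(p-1)_2 .
\end{equation}
Thus $r(3)=8$ and $r(5)=24$.

\begin{lemma}\label{l:primes}
For all large $x$, there are at least $x/(\log x)^{b+1}$ odd primes $p\leqslant x$ such that every prime power dividing $r(p)$ is at most $x^{0.3}$.
\end{lemma}

\begin{proof}
Put $y=x^{0.3}$, and let $p$ be an odd prime counted in Theorem~\ref{t:BH}. Suppose that a prime power $q^e>y$ divides $r(p)$. If $q$ is odd, then $q^e$ divides $p+1$ and $e\geqslant2$. If $q=2$, then $2^{e-1}$ divides $p+1$ or $p-1$. In either case one of $p\pm1$ is divisible by a prime power $q^f>y/2$ with $f\geqslant2$. It is then divisible by $d^2$, where $d=q^{\lfloor f/2\rfloor}>(y/2)^{1/3}$. The number of such primes $p$ is at most $2(x+1)\sum_{d>(y/2)^{1/3}}d^{-2}=O(x^{0.9})$, and the result follows.
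\end{proof}

\section{A wreath product construction}\label{s:wreath}

Let $t$ be a positive integer. We call $(A,G,U)$ a \emph{$t$-covering triple} if $U\leqslant G\trianglelefteq A$ and every $t$-primary element of $G$ has an $A$-conjugate in $U$. For $t=1$ this says that $P_A(U)=P_A(G)$. For a soluble group $Q$, put
\[
\beta_t(Q)=\sup\{\,|G:U| : (A,G,U)\text{ is a $t$-covering triple, $A$ is soluble and }A/G\cong Q\,\}.
\]
The triple $(Q,1,1)$ shows that $\beta_t(Q)\geqslant1$. Our aim is to find groups $Q$ with $\beta_t(Q)=\infty$.

\begin{definition}\label{d:arrow}
Let $Q$ be a group and $D$ an abelian group. We write $Q\to_tD$ if there are a finite right $\Z Q$-module $W$ and an epimorphism of abelian groups $\phi:W\to D$ such that
\begin{equation}\label{e:cover}
\phi(w^c)=0\quad\text{for some }c\in Q
\end{equation}
holds for every $t$-primary $w\in W$. We write $Q\to D$ if $W$ and $\phi$ can be chosen so that \eqref{e:cover} holds for every $w\in W$.
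\end{definition}

Clearly $Q\to D$ implies $Q\to_tD$ for all $t$. Each of these relations passes from $Q$ to any group that has $Q$ as a quotient.

\begin{proposition}\label{p:wreath}
Suppose that $Q\to_tD$, and that $(B,H,V)$ is a $t$-covering triple with $B/H\cong D\times E$. Then there is a $t$-covering triple $(A,G,U)$ with $A/G\cong Q\times E$ and $|G:U|=|D|\,|H:V|$. Moreover, if $Q$ and $E$ are soluble, then
\begin{equation}\label{e:beta}
\beta_t(Q\times E)\geqslant|D|\,\beta_t(D\times E).
\end{equation}
\end{proposition}

\begin{proof}
Take $W$ and $\phi$ as in Definition~\ref{d:arrow}, and let $\pi:B\to D\times E$ be an epimorphism with kernel $H$. Let $B^Q$ be the group of functions from $Q$ to $B$, and define
\[
X=\{(w,e,f)\in W\times E\times B^Q : \pi(f(c))=(\phi(w^c),e)\text{ for all }c\in Q\}.
\]
This is a subgroup of $W\times E\times B^Q$. The group $Q$ acts on $X$ by automorphisms, via
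\[
(w,e,f)^d=(w^d,e,f^d),\qquad\text{where }f^d(c)=f(dc).
\]
Put $A=X\rtimes Q$. The map $(w,e,f)d\mapsto(d,e)$ is an epimorphism from $A$ to $Q\times E$. Let $G$ be its kernel, that is, the set of elements of $X$ with $e=1$.

Define a homomorphism $\epsilon:X\to B$ by $\epsilon(w,e,f)=f(1)$. Given $b\in B$, we may choose $w$ and $e$ with $(\phi(w),e)=\pi(b)$, put $f(1)=b$, and choose the other values of $f$ so that $(w,e,f)\in X$. Hence $\epsilon(X)=B$ and $\epsilon(G)=\pi^{-1}(D\times1)$. So the subgroup $U=G\cap\epsilon^{-1}(V)$ has index $|D|\,|H:V|$ in $G$.

Let $g=(w,1,f)\in G$ be $t$-primary. Homomorphic images of $g$ are $t$-primary, so there exists $d\in Q$ with $\phi(w^d)=0$. Then $\epsilon(g^d)=f(d)$ is a $t$-primary element of $H$, and so $\epsilon(g^d)^b\in V$ for some $b\in B$. Choose $x\in X$ with $\epsilon(x)=b$. Then $g^{dx}\in G$ and $\epsilon(g^{dx})\in V$, that is, $g^{dx}\in U$. Thus $(A,G,U)$ is a $t$-covering triple.

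If $B$ and $Q$ are soluble then so is $A$, and this gives \eqref{e:beta}.
\end{proof}

\section{Examples}\label{s:examples}

In this section we give the instances of Definition~\ref{d:arrow} that we need. For a prime $p$ and $a\geqslant1$, put
\[
Z_{p,a}=C_p\times C_{p^2}\times\dots\times C_{p^{a-1}},
\]
so that $Z_{p,1}=1$. Let $F_{21}$ be the nonabelian group of order $21$. For $a=1$, parts (a) and (b) below are the familiar coverings given by the even weight code and by a Singer cycle (compare \cite{CER}). We lift them as in Hensel's lemma. Part (e) uses the pigeonhole principle, as does the third example in \cite[Section 4]{GMP}.

\begin{lemma}\label{l:examples}
Let $p$ be an odd prime and let $a\geqslant1$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item $C_p\times Z_{2,a}\to C_{2^a}$.
\item $C_{r(p)}\times Z_{p,a}\to C_{p^a}$.
\item $C_{60}\to C_8$.
\item $C_{20}\to C_3$.
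\item $F_{21}\to D$ for every abelian group $D$ of order at most $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a construction common to (a)--(c). Let $q$ be a prime, and let $W$ be the ring $(\Z/q^a\Z)[x]/(F)$, where $F$ is monic of degree $d$. Let $\phi:W\to\Z/q^a\Z$ give the coefficient of $x^{d-1}$ with respect to the basis $1,x,\dots,x^{d-1}$. Groups will act on $W$ through multiplication by units. Each nonzero element of $W$ is an integer multiple of an element outside $qW$, so it suffices to verify \eqref{e:cover} for $w\notin qW$. If $W/qW$ is a field, then $W^\times$ has a cyclic subgroup that maps isomorphically onto $(W/qW)^\times$, because $1+qW$ is a $q$-group.

For $1\leqslant j<a$, the unit $u_j=1+q^jx$ has order dividing $q^{a-j}$. So $Z_{q,a}$ acts on $W$, with a generator of $C_{q^{a-j}}$ acting as $u_j$.

\medskip\noindent
\emph{Claim: if $v\in W$ satisfies}
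\begin{equation}\label{e:simple}
\phi(v)\equiv0\quad\text{and}\quad\phi(vx)\not\equiv0\pmod q,
\end{equation}
\emph{then some image of $v$ under $Z_{q,a}$ lies in $\ker\phi$.}

\smallskip\noindent
Suppose that $\phi(v)\equiv0\pmod{q^j}$, where $1\leqslant j<a$. We have
\[
\phi(vu_j^i)\equiv\phi(v)+iq^j\phi(vx)\pmod{q^{j+1}},
\]
and the right side vanishes modulo $q^{j+1}$ for a suitable $i$. Replacing $v$ by $vu_j^i$ does not change $v$ modulo $qW$, so it preserves \eqref{e:simple}. The claim follows by taking $j=1,\dots,a-1$ in turn.

\medskip
(a) Take $q=2$ and $F=1+x+\dots+x^{p-1}$, and let a generator of $C_p$ act as $x$. For $w\notin2W$, consider the periodic binary sequence $\phi(wx^i)\bmod2$. It is not identically $0$: if the reduction of $w$ modulo $2$ has degree $k\leqslant d-1$, then the term with $i=d-1-k$ is $1$. It is not identically $1$, since $p$ is odd and any $p$ consecutive terms have sum $0$. So some term $0$ is followed by a term $1$. Thus some $v=wx^i$ satisfies \eqref{e:simple}, and the claim applies.

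(b) Take $q=p$, and let $F$ be a quadratic that is irreducible modulo $p$. The integer $(p^2-1)/r(p)$ is the odd part of $p-1$, and is coprime to $r(p)$. So $\F_{p^2}^\times=C_{r(p)}\F_p^\times$. We regard $C_{r(p)}$ as a subgroup of $W^\times$. For $w\notin pW$ there is then $c\in C_{r(p)}$ such that $v=wc$ reduces modulo $p$ to an element of $\F_p^\times$. This $v$ satisfies \eqref{e:simple}, and the claim applies.

(c) Take $q^a=8$ and $F=x^4+x+1$, so that $W/2W=\F_{16}$. The unit $u=1+2x$ satisfies $u^2=1+4(x+x^2)$ and $u^4=1$. So $C_{60}=C_{15}\times C_4$ acts on $W$, with $C_{15}\leqslant W^\times$ and with a generator of $C_4$ acting as $u$. For $w\notin2W$, choose $c\in C_{15}$ such that $v=wc\equiv x^2\pmod{2W}$. Then $\phi(v)$ is even, while $\phi(vx)$ and $\phi(v(x+x^2))$ are odd. These parities are unchanged when $v$ is multiplied by $u$. Replacing $v$ by $vu$ if necessary, we may assume that $\phi(v)\in\{0,4\}$. Since $\phi(vu^2)=\phi(v)+4$, one of $v$ and $vu^2$ lies in $\ker\phi$.

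(d) Let $W=\F_{81}$, let $\phi$ be the trace to $\F_3$, and let $C_{20}$ be the group of fourth powers in $\F_{81}^\times$. For $w\in W$, the map $y\mapsto\Tr(wy\cdot y^3)$ is a quadratic form in four variables over $\F_3$. It therefore vanishes at some $y\neq0$, and we take $c=y^4$.

(e) The group $F_{21}$ acts on $\F_7$ by the maps $z\mapsto\alpha z+\beta$ with $\alpha\in\{1,2,4\}$, and it is transitive on the $2$-element subsets. Let $W$ be the module of functions $w:\F_7\to D$, and put $\phi(w)=w(0)-w(1)$. Since $|D|<7$, each $w$ is constant on some $2$-element subset, and we move this subset to $\{0,1\}$.
\end{proof}

Next we combine modules that belong to different primes.

\begin{lemma}\label{l:combine}
Let $p_1,\dots,p_N$ be distinct primes. Suppose that $Q\to D_i$ for each $i$, where $D_i$ is an abelian $p_i$-group, and put $D=D_1\times\dots\times D_N$.
\begin{enumerate}[\rm(a)]
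\item We have $Q\to_1D$.
\item If $Q$ is abelian and $k\geqslant t\log_2(2N)$, then $Q^k\to_tD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i$ and $\phi_i$ witness that $Q\to D_i$. Passing to its Sylow $p_i$-subgroup, we may assume that $W_i$ is a $p_i$-group. Put $W=\bigoplus_iW_i$ and $\phi=\bigoplus_i\phi_i$. An element of $W$ of prime power order lies in a single summand, and this proves (a).

For (b), let $q$ be a prime dividing $|Q|$. We choose $N$ vectors in $\F_q^k$ such that any $t$ or fewer of them are linearly independent. This can be done greedily, as in the Gilbert--Varshamov bound, because the number of vectors to be avoided at each step is at most
\[
(Nq)^{t-1}\leqslant q^{(t-1)\log_2(2N)}<q^k .
\]
By the Chinese Remainder Theorem, there are vectors $v_i=(v_{i1},\dots,v_{ik})\in\Z^k$, for $1\leqslant i\leqslant N$, that have this property modulo every such $q$. Define $\theta_i:Q^k\to Q$ by $\theta_i(c_1,\dots,c_k)=\prod_jc_j^{v_{ij}}$. If $I\subseteq\{1,\dots,N\}$ and $|I|\leqslant t$, then $(\theta_i)_{i\in I}:Q^k\to Q^I$ is surjective, as we see by considering each Sylow subgroup in turn.

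Let $Q^k$ act on $W_i$ through $\theta_i$. A $t$-primary element $w=(w_i)\in W$ has $w_i=0$ outside a set $I$ of size at most $t$. For $i\in I$, choose $d_i\in Q$ with $\phi_i(w_i^{d_i})=0$. Then choose $c\in Q^k$ with $\theta_i(c)=d_i$ for all $i\in I$. We have $\phi(w^c)=0$, as required.
\end{proof}

\section{Covering subgroups of unbounded index}\label{s:unbounded}

\subsection{Elements of prime power order}

The following proposition already disproves Conjecture~\ref{c:GMP}.

\begin{proposition}\label{p:loop}
We have $C_{24}\to_1C_{60}$ and $C_{60}\to_1C_{24}$. Consequently $\beta_1(C_{24})=\beta_1(C_{60})=\infty$.
\end{proposition}

\begin{proof}
Parts (a) and (b) of Lemma~\ref{l:examples} give $C_6\to C_4$, $C_8\to C_3$ and $C_{24}\to C_5$. Since $C_6$ and $C_8$ are quotients of $C_{24}$, Lemma~\ref{l:combine}(a) gives $C_{24}\to_1C_4\times C_3\times C_5=C_{60}$. Similarly, parts (c) and (d) of Lemma~\ref{l:examples} give $C_{60}\to_1C_8\times C_3=C_{24}$. By \eqref{e:beta} with $E=1$,
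\[
\beta_1(C_{24})\geqslant60\,\beta_1(C_{60})\geqslant1440\,\beta_1(C_{24}).
\]
As both quantities are at least $1$, both are infinite.
\end{proof}

To reach other values of $n$ we need some notation. For abelian groups $Q$ and $D$, write $Q\succeq D$ if $\beta_t(Q\times E)\geqslant\beta_t(D\times E)$ for all $t$ and all abelian groups $E$. This relation is reflexive and transitive, and it respects direct products. By \eqref{e:beta}, $Q\to D$ implies $Q\succeq D$. In particular $Q\succeq1$, and so $D\times Q\succeq D$.

Let $\kappa(D)$ be the least integer $k\geqslant0$ such that every $n$ with $\Omega(n)\geqslant k$ is the order of an abelian group $Q$ with $Q\succeq D$. (Put $\kappa(D)=\infty$ if there is no such $k$.) Then $\kappa(1)=0$, and
\begin{equation}\label{e:kappa}
\kappa(D\times D')\leqslant\kappa(D)+\kappa(D'),\qquad\kappa(D)\leqslant\kappa(Q)\ \text{ if }\ Q\succeq D.
\end{equation}

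\begin{lemma}\label{l:kappa}
For all $a\geqslant1$ and all odd primes $p$, we have $\kappa(C_{2^a})\leqslant2^{a-1}$ and $\kappa(C_{p^a})\leqslant p^{2a}$.
\end{lemma}

\begin{proof}
We prove the first inequality by induction on $a$. Suppose that $\Omega(n)\geqslant2^{a-1}$. If $n$ is a power of $2$, then $2^a$ divides $n$, and we take $Q=C_{2^a}\times C_{n/2^a}$. Otherwise $n=\ell n'$ for an odd prime $\ell$, and
\[
\Omega(n')\geqslant2^{a-1}-1=\sum_{j=1}^{a-1}2^{j-1}\geqslant\kappa(Z_{2,a}).
\]
So there is an abelian group $Q'$ of order $n'$ with $Q'\succeq Z_{2,a}$. Then $C_\ell\times Q'\succeq C_{2^a}$ by Lemma~\ref{l:examples}(a).

We prove the second inequality by induction on $p$, and then on $a$. The $2$-part of $r(p)$ is $(p^2-1)_2\leqslant2(p+1)$, and its odd part is at most $(p+1)/2$. A sum of squares of integers greater than $1$ is at most the square of their product. Hence, by \eqref{e:kappa},
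\[
\kappa(C_{r(p)})\leqslant(p+1)+(p+1)^2/4\leqslant p^2 .
\]
Lemma~\ref{l:examples}(b) now gives $\kappa(C_{p^a})\leqslant p^2+\sum_{j=1}^{a-1}p^{2j}\leqslant p^{2a}$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:false}.}\quad
By Lemmas~\ref{l:examples}(e) and~\ref{l:combine}(a), we have $F_{21}\to_1C_{60}$. If $n$ is divisible by $21$ or $24$, put $Q=F_{21}\times C_{n/21}$ or $Q=C_n$, respectively. Then $Q\to_1C_{60}$, and so $\beta_1(Q)=\infty$ by \eqref{e:beta} and Proposition~\ref{p:loop}.

Since $C_8\to C_3$, we have $\kappa(C_{24})\leqslant2\kappa(C_8)\leqslant8$. So if $\Omega(n)\geqslant8$, then there is an abelian group $Q$ of order $n$ with $\beta_1(Q)\geqslant\beta_1(C_{24})=\infty$.

For the last assertion, start with the triple $(C_{24},1,1)$ and apply Proposition~\ref{p:wreath} alternately with $C_{60}\to_1C_{24}$ and with $C_{24}\to_1C_{60}$. All the modules used are $\{2,3,5\}$-groups. After $2k$ steps we obtain a soluble $\{2,3,5\}$-group $A$ with $A/G\cong C_{24}$ and $|G:U|=1440^k$. \qed

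\subsection{Elements involving boundedly many primes}

\noindent\emph{Proof of Theorem~\ref{t:tprimes}.}\quad
Let $c$ be a large absolute constant, and put $x=ct^{11}$. Let $Q$ be the cyclic group of order $\lcm(1,\dots,\lfloor x^{0.3}\rfloor)$. By Lemma~\ref{l:primes}, there are distinct odd primes $p_1,\dots,p_N$, with
\[
x/(\log x)^{b+1}\leqslant N\leqslant x,
\]
such that each $r(p_i)$ divides $|Q|$. Thus $Q\to C_{p_i}$ for each $i$, by Lemma~\ref{l:examples}(b). Put $k=\lceil t\log_2(2x)\rceil$ and $D=C_{p_1\cdots p_N}$. By Lemma~\ref{l:combine}(b) we have $Q^k\to_tD$, and therefore
\begin{equation}\label{e:down}
\beta_t(Q^k)\geqslant|D|\,\beta_t(D).
\end{equation}

On the other hand, $Q$ is a direct product of at most $x^{0.3}$ cyclic groups, each of prime power order at most $x^{0.3}$. So $\kappa(Q)\leqslant x^{0.9}$ by Lemma~\ref{l:kappa}. As $t\leqslant x^{1/11}$, we obtain
\[
\kappa(Q^k)\leqslant kx^{0.9}=O(x^{0.9+1/11}\log x),
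\]
with an absolute implied constant. Since $0.9+1/11<1$, it follows that $\kappa(Q^k)\leqslant N$ when $c$ is large enough. Now $D$ is the only abelian group of order $p_1\cdots p_N$, so the definition of $\kappa$ gives $D\succeq Q^k$. Hence $\beta_t(D)\geqslant\beta_t(Q^k)$, and \eqref{e:down} forces $\beta_t(Q^k)=\infty$.

Finally, if $\Omega(n)\geqslant x$, then $\Omega(n)\geqslant\kappa(Q^k)$. So there is an abelian group $Q'$ of order $n$ with $\beta_t(Q')\geqslant\beta_t(Q^k)=\infty$. \qed

\begin{remark}\label{r:NP}
If $Q\to D$ with $D\neq1$, then $W$ is a union of $|Q|$ subgroups of index $|D|$, and so $|D|<|Q|$. Thus the closed cycles of relations used above cannot exist when all elements have to be covered. This is why our method does not apply to Conjecture~\ref{c:NP}.
\end{remark}

\subsection{Relative Brauer groups}

The passage from groups to fields follows \cite[\S3]{FKS} and \cite{G90}.

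\medskip
\noindent\emph{Proof of Corollary~\ref{c:brauer}.}\quad
Take $(A,G,U)$ as in Theorem~\ref{t:false}, with $A/G\cong C_{24}$. Since $A$ is soluble, Shafarevich's theorem \cite[Theorem 9.6.1]{NSW} provides a Galois extension $M/k$ with group $A$. Let $K$ and $L$ be the fixed fields of $G$ and $U$, so that $[L:K]=|G:U|$.

For a subgroup $H\leqslant A$ with fixed field $F$, and a place $v$ of $k$, let $d_v(H)$ be the greatest common divisor of the local degrees of $F$ above $v$. By the Albert--Brauer--Hasse--Noether theorem, a Brauer class over $k$ is split by $F$ if and only if its invariant at each $v$ is annihilated by $d_v(H)$.

Suppose that $v$ is finite and unramified in $M$, with Frobenius element $g$. The local degrees are then the cycle lengths of $g$ on the cosets of $H$. Let $p$ be a prime, and let $g_p$ be the $p$-part of $g$. The $p$-part of $d_v(H)$ is the least cycle length of $g_p$, that is, the least $p^j$ with $g_p^{p^j}\in P_A(H)$. Hence $d_v(U)=d_v(G)$. Now consider the map that sends a class in $\Br(L/k)$ to its invariants at the finitely many remaining places. Its image is finite, and its kernel lies in $\Br(K/k)$. \qed

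\section{Bound for primitive actions}\label{s:max}

In this section we prove Theorem~\ref{t:max}. The reduction to diagonal subgroups below is the prime power version of \cite[Lemma 2.1]{FHS}. After that reduction, a count of conjugacy classes replaces the graph colouring argument of \cite{GMP}.

\begin{proposition}\label{p:max}
Let $G$ be a subgroup of index $n$ in $A$, and let $U$ be a maximal subgroup of $G$ with $P_A(U)=P_A(G)$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Core_A(G)\leqslant U$ and $|G:U|\leqslant(n-1)!$.
\item $|G:U|<n$.
\item $|G:U|=|T|^e$, where $T$ is a nonabelian simple group, $e\geqslant1$ and $m_0(T)^e<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
An element of prime power order in a quotient of $G$ is the image of an element of prime power order in $G$. So we may factor out $\Core_A(U)$ and assume that it is trivial. If $\Core_A(G)=1$, then $G$ embeds in $\Sym(n-1)$, and (a) holds.

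Otherwise, let $S$ be a minimal normal subgroup of $A$ contained in $G$, and put $S_0=U\cap S$. Since $S\not\leqslant U$, we have $G=US$ and $|G:U|=|S:S_0|$. Each element of $S$ of prime power order has an $A$-conjugate in $U$, and hence in $S_0$. Let $a_1,\dots,a_n$ be a right transversal for $G$ in $A$. Then $A=\bigcup_iUa_iS$, and $U$ normalises $S_0$. It follows that
\begin{equation}\label{e:Scover}
\text{each element of $S$ of prime power order has an $S$-conjugate in }S_0^{a_1}\cup\dots\cup S_0^{a_n}.
\end{equation}

If $S$ is abelian, then it is a $p$-group, and so it is the union of the $n$ proper subgroups $S_0^{a_i}$. Thus $n\geqslant2$. As these subgroups all contain the identity, $|S|<n|S_0|$, and (b) holds.

Now suppose that $S=T^k$, with $T$ nonabelian simple. Let $x\in T$ have prime power order. Some $A$-conjugate of $(x,\dots,x)$ lies in $S_0$, and each of its entries is $\Aut(T)$-conjugate to $x$. By Theorem~\ref{t:GS}, $S_0$ projects onto every factor of $S$. So $S_0\cong T^j$ for some $j<k$, by Lemma~\ref{l:scott}, and $|G:U|=|T|^e$ with $e=k-j$.

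Choose a prime $p$ such that $T$ has $m=m_0(T)$ classes of $p$-elements. Then $S$ has $m^k$ classes of $p$-elements, and each $S_0^{a_i}$ has $m^j$. By \eqref{e:Scover}, $m^k\leqslant nm^j$. In particular $n\geqslant2$. The inequality is then strict, because the identity class has been counted $n$ times. Thus (c) holds.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:max}.}\quad
By Lemma~\ref{l:classes}, there is an absolute constant $c\geqslant2$ such that $|T|\leqslant c^{m_0(T)}$ for all nonabelian simple groups $T$. We apply Proposition~\ref{p:max}. Case (a) gives the bound $(n-1)!$, and does not occur if $G$ is normal in $A$. In case (b) we have $|G:U|<n\leqslant c^n$. In case (c), put $m=m_0(T)\geqslant2$. Then $em\leqslant m^e<n$, and so $|G:U|\leqslant c^{em}\leqslant c^n$. \qed

\begin{remark}\label{r:max}
Suppose that $U\leqslant G\leqslant A$ and $P_A(U)=P_A(G)$. Then $P_A(H)=P_A(G)$ for every subgroup $H$ between $U$ and $G$. If $n=|A:G|\leqslant2$, then none of the cases of Proposition~\ref{p:max} can occur, so $U=G$ (compare \cite{G90}). In general, repeated use of Theorem~\ref{t:max} bounds $|G:U|$ in terms of $n$ and the length of any unrefinable chain of subgroups from $U$ to $G$. So counterexamples to Conjecture~\ref{c:GMP} must involve arbitrarily long chains, as ours do.

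We do not claim that the bound $c^n$ is optimal. However, it cannot be replaced by a polynomial in $n$. The third example in \cite[Section 4]{GMP} has $|G:U|=|T|$ and $n<4m_0(T)^2$, and for $T=\Alt(d)$ this gives $|G:U|=d!/2$ with $\log n=O(\sqrt d)$.
\end{remark}

\end{document}
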